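# Probabilistic Recovery of Sparsely Corrupted Signals: A Proof via Parseval's Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the recovery guarantees of Pope, Bracher, and Studer for sparse signals under sparse interference. These guarantees rest on the conditioning of a random subdictionary, which has previously been established through decoupling and either the noncommutative Khintchine inequality or the matrix Chernoff inequality. We replace these tools by Parseval's identity and the Cauchy–Schwarz inequality. One lemma covers all random-support models and all degrees of support knowledge, with no loss in the constants or the success probabilities. We also show that four details of the original formulation need correction, and we prove the corrected statements.

## I. Introduction

Let $A\in\mathbb C^{m\times n_a}$ and $B\in\mathbb C^{m\times n_b}$ be fixed dictionaries with unit-norm columns. The task is to reconstruct a sparse signal $\mathbf x$ and a sparse interference $\mathbf e$ from

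$$
\mathbf z=A\mathbf x+B\mathbf e. \tag{1}
$$

Their supports $\mathcal X$ and $\mathcal E$ have cardinalities $n_x\ge1$ and $n_e\ge1$. Following Pope, Bracher, and Studer [1], we treat three support models:

- $\mathcal X$ is random and $\mathcal E$ is arbitrary.
- $\mathcal E$ is random and $\mathcal X$ is arbitrary.
- $\mathcal X$ and $\mathcal E$ are random and independent.

A *random* support is uniform among the sets of the prescribed size. An *arbitrary* support is any set fixed before the random one is drawn. In each model, the decoder may be given both supports, one of them, or neither.

### A. Scope of the model

Equation (1) describes clipping, impulse noise, and signal separation [2]. In these applications the dictionaries are dictated by the problem, so the randomness must come from the signals. The guarantees of [1] are of this kind. For two maximally incoherent bases, they allow $n_x$ of order $m$ and $n_e$ of order $m/\log m$.

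### B. Contributions

We give a simpler proof of the six recovery theorems of [1], listed in Table I, and of the conditioning theorem [1, Thm. 9] behind them. No result from the literature is used as a black box.

The main step is Lemma 3. It bounds the $2k$th moment of the norm of a random principal submatrix in terms of the whole matrix and its *deterministic* submatrices with at most $k$ columns. For these small submatrices, the trivial coherence bounds suffice.

Our statements depart from [1] in four places. Section IV-B shows by counterexample that each departure is needed.

1. The confidence parameter $\beta$ must be at least $1/18$. This is automatic unless every random support is a singleton.
2. A vector with known support must either have random phases or be left out of the $\ell_1$ objective. We prove both versions.
3. The condition printed in [1, Thm. 4] belongs to the opposite support model. We prove the result for each model with its own condition.
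4. An arbitrary support may not be chosen after seeing the random one. The proofs in [1] also assume this, although its introduction does not.

**Table I.** The cases and theorems of [1]. Our Theorem 1 covers the first row, and our Theorem 2 covers the others.

| Known supports | $\mathcal X$ random, $\mathcal E$ arbitrary | $\mathcal X$ arbitrary, $\mathcal E$ random | Both random |
|---|---|---|---|
| Both | 1b (Thm. 1) | 1b (Thm. 1) | 1c (Thm. 1) |
| $\mathcal E$ | 2b (Thm. 2) | 2c (Thm. 4) | 2d (Thm. 3) |
| $\mathcal X$ | 2c (Thm. 4) | 2b (Thm. 2) | 2d (Thm. 3) |
| Neither | 3b (Thm. 5) | 3b (Thm. 5) | 3c (Thm. 6) |

### C. Notation

We write $\|\cdot\|$ for the Euclidean and spectral norms, $M^H$ for the adjoint, and $M^\dagger$ for the pseudo-inverse. The matrix $M_{\mathcal T}$ consists of the columns of $M$ indexed by $\mathcal T$, and $M_{\mathcal T,\mathcal T}$ is the corresponding principal submatrix. Logarithms are natural.

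Put $D=[A\ \ B]$, with columns $d_j$. Let $\mathbf s$ be the concatenation of $\mathbf x$ and $\mathbf e$, and let $\mathcal S$ be its support. Thus $D_{\mathcal S}=[A_{\mathcal X}\ \ B_{\mathcal E}]$ and $\mathbf z=D_{\mathcal S}\mathbf s_{\mathcal S}$. The columns $a_i$ of $A$ and $b_j$ of $B$ define the coherence parameters

$$
\mu_a=\max_{i\ne j}|a_i^Ha_j|,\qquad \mu_b=\max_{i\ne j}|b_i^Hb_j|,\qquad \mu_m=\max_{i,j}|a_i^Hb_j|,
$$

where an empty maximum is zero.

### D. Outline of the paper

Section II reviews earlier proofs and credits the ideas we borrow. Section III states the guarantees, Section IV discusses the proof and the hypotheses, and Section V concludes. The proofs of the guarantees are in Appendices A–D.

## II. Related Prior Work

### A. Conditioning of random subdictionaries

Tropp [4] showed that most subdictionaries of an incoherent dictionary are well conditioned; see also [7]. His proof combines decoupling in the style of Bourgain and Tzafriri [5] with the sampling estimates of Rudelson and Vershynin [6], which rely on symmetrization and the noncommutative Khintchine inequality.

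The simplest earlier proof that we know is due to Chrétien and Darses [8]. They pass to independent selectors, prove a tail-decoupling inequality, and apply the matrix Chernoff inequality three times. Ruetz and Schnass [9] treat nonuniform supports. We keep only the passage to independent selectors.

Our proof views a random matrix as a multiplication operator on polynomials of low degree. This general device is not ours. Heidary [10] uses it for sparse subspace embeddings, and Bandeira, Kunisky, Nizić-Nikolac, Pesenti, and Wang [11] develop it for Gaussian series and other models. These are the closest works in method. What we add is the use of identity (6) below, which reduces the submatrix problem to a two-by-two block estimate. We have not found this argument in the literature. The orthonormal basis involved is the usual biased Fourier basis [15, Ch. 8].

### B. Recovery of sparsely corrupted signals

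Deterministic guarantees for (1) appear in [2], [3]. The probabilistic results of [3] and [1] split the Gram matrix into blocks and estimate the blocks by quoting [4]. We use the same splitting.

The steps from conditioning to recovery are standard, and we include their short proofs. The arguments using generic coefficients and random phases come from Candès and Romberg [12] and Tropp [4]. The $\ell_1$ optimality criterion is due to Fuchs [13] and Tropp [14]. The moment bound for sums with random phases is classical [16, Ch. 8].

## III. Main Results

Throughout, $\beta\ge1/18$. We also require $\beta\ge\log n_x$ if $\mathcal X$ is random, and $\beta\ge\log n_e$ if $\mathcal E$ is random. With $\rho_a=n_x/n_a$ and $\rho_b=n_e/n_b$, define

$$
\begin{aligned}
\alpha_a&=12\mu_a\sqrt{\beta n_x}+\mathbb 1[\mu_a\ne0]\,2\rho_a\|A\|^2, &
\gamma_a&=3\mu_m\sqrt{2\beta n_e}+\sqrt{\rho_a}\,\|A^HB\|,\\
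\alpha_b&=12\mu_b\sqrt{\beta n_e}+\mathbb 1[\mu_b\ne0]\,2\rho_b\|B\|^2, &
\gamma_b&=3\mu_m\sqrt{2\beta n_x}+\sqrt{\rho_b}\,\|A^HB\|,
\end{aligned}
$$

and

$$
\Gamma=\begin{cases}
\alpha_a+(n_e-1)\mu_b+\gamma_a, & \mathcal X\text{ random, }\mathcal E\text{ arbitrary},\\
\alpha_b+(n_x-1)\mu_a+\gamma_b, & \mathcal X\text{ arbitrary, }\mathcal E\text{ random},\\
\alpha_a+\alpha_b+\min\{\gamma_a,\gamma_b\}, & \text{both random}.
\end{cases}
$$

The basic recovery condition is

$$
\Gamma\le\delta e^{-1/4}. \tag{2}
$$

For two random supports, this is exactly the condition of [1]. For one random support it is slightly less demanding, because [1] has $\|A\|\|B\|$ in place of $\|A^HB\|$.

### A. Cases 1b and 1c: Both supports known

**Theorem 1.** *If (2) holds with $\delta=1$, then $\mathbf s_{\mathcal S}=D_{\mathcal S}^\dagger\mathbf z$ with probability at least $1-e^{-\beta}$.*

*Proof.* See Appendix B. ∎

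### B. Cases 2b–2d, 3b, and 3c: At least one support unknown

For $p\in\{0,1\}$, consider the problem

$$
\underset{\hat{\mathbf x},\,\hat{\mathbf e}}{\text{minimize}}\ \ \|\hat{\mathbf x}\|_p+\|\hat{\mathbf e}\|_p
\quad\text{subject to}\quad \mathbf z=A\hat{\mathbf x}+B\hat{\mathbf e}. \tag{3}
$$

We add the constraint $\operatorname{supp}\hat{\mathbf x}\subseteq\mathcal X$ if $\mathcal X$ is known, and $\operatorname{supp}\hat{\mathbf e}\subseteq\mathcal E$ if $\mathcal E$ is known. This gives the problems studied in [1]: those of type (P0) for $p=0$, and those of type (BP) for $p=1$.

We also allow the variant from [2], in which the vector with known support is omitted from the objective. A vector that does appear in the objective is called *penalized*. *Recovery* means that $(\mathbf x,\mathbf e)$ is the unique minimizer.

**Model 1.** Given the supports, $\mathbf s_{\mathcal S}$ is continuously distributed, in the sense that every proper subspace has probability zero.

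**Model 2.** Given the supports, the nonzero entries of the penalized vector or vectors have independent phases, uniform on $[0,2\pi)$.

Set $\xi_a^2=n_x\mu_a^2+n_e\mu_m^2$ and $\xi_b^2=n_x\mu_m^2+n_e\mu_b^2$.

**Theorem 2.** *Let (2) hold for some $0<\delta<1$. Under Model 1, suppose that*

$$
\xi_a^2<1-\delta\ \text{ if $\mathcal X$ is unknown},\qquad
\xi_b^2<1-\delta\ \text{ if $\mathcal E$ is unknown}. \tag{4}
$$

*Then (3) with $p=0$ recovers $(\mathbf x,\mathbf e)$ with probability at least $1-e^{-\beta}$.*

*Under Model 2, suppose that*

$$
\xi_a^2<\frac{(1-\delta)^2}{2(\log n_a+\beta)}\ \text{ if $\mathcal X$ is unknown},\qquad
\xi_b^2<\frac{(1-\delta)^2}{2(\log n_b+\beta)}\ \text{ if $\mathcal E$ is unknown}. \tag{5}
$$

*Then (3) with $p=1$ recovers $(\mathbf x,\mathbf e)$ with probability at least $1-3e^{-\beta}$.*

*Proof.* See Appendices C and D. ∎

If there is no interference, the same proofs apply after deleting $B$ and all terms that involve it.

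## IV. Discussion of the Recovery Guarantees

### A. Why the proof is short

Let $R$ retain each coordinate independently with probability $\rho$. Expand a random vector $u$ satisfying $Ru=u$ in the Fourier basis, whose elements are indexed by sets $\mathcal T$. Exactly a fraction $\rho$ of its energy lies in entries whose index is outside the corresponding set $\mathcal T$. If $u$ has degree at most $k$, the remaining part of each Fourier coefficient is $k$-sparse.

A matrix therefore acts either on a part with little energy or on a sparse part. Both actions are easy to bound. The argument never needs the row and column selectors to be independent, so there is nothing to decouple. It also needs no assumption on the diagonal, so one lemma handles both the diagonal and the off-diagonal blocks of the Gram matrix.

### B. The four corrections

The following examples are not used in the proofs. Let $F$ be the unitary Fourier matrix of order $m$, and let $1_{\mathcal T}$ be the indicator vector of $\mathcal T$.

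*1) Very small $\beta$.* Take $A=F$, $B=I$, $m=n_e=16$, $n_x=1$, and $\beta=1/100$. Then $\beta\ge\log n_x$, and the condition of [1, Thm. 1] holds. However, $D_{\mathcal S}$ has 17 columns in dimension 16, so recovery has probability zero under Model 1. The moment estimate quoted in [1] in fact requires $\beta\ge1$.

*2) Phases on a known support.* In [1, Thms. 2 and 3], both vectors are penalized, but only the one with unknown support is assumed to have random phases. The proof there uses random phases for both.

Take $m=d^2$ with $d$ even, $A=F$, $B=I$, and $n_x=1$. Let the known support $\mathcal E$ consist of the $2d$ multiples of $d/2$. With $\beta=\log m$ and $\delta=1/2$, conditions (2), (4), and (5) hold for large $d$. Give the nonzero entries of $\mathbf e$ a density with phases in $(-\pi/4,\pi/4)$. Since $\|F^H1_{\mathcal E}\|_1=d$, the feasible pair

$$
(\mathbf x+tF^H1_{\mathcal E},\ \mathbf e-t1_{\mathcal E})
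$$

changes the $\ell_1$ objective by at most $td(1-\sqrt2)+O(t^2)$. This is negative for small $t>0$, so recovery always fails. Replacing $B$ by $I_{\mathcal E}$ gives the same example with both supports random.

*3) Case 2c.* In [1, Thm. 4], $\mathcal X$ is random and $\mathcal E$ is arbitrary, but the printed condition corresponds to the second line in the definition of $\Gamma$.

Take $m=d^2$ and $B=[I\ \ F]$, and let $\mathcal E$ consist of the multiples of $d$ in each half. Append a zero row to $B$, and let $A$ be the single unit vector in the new coordinate. With $\beta=\log(2d)$ and $\delta=1/2$, the printed conditions hold for large $d$. But $F$ fixes the indicator of the multiples of $d$, so $B_{\mathcal E}$ has a nonzero null vector. Adding a suitable multiple of it to $\mathbf e$ always gives a sparser solution.

*4) Adaptive supports.* This example uses the second-moment argument of Błasiok et al. [17]. Let $m=2^d$, let $A$ be the unitary Hadamard matrix indexed by $\mathbb F_2^d$, and let $B=I$. Choose $l$ with $200d\le2^l<400d$, and take $n_x=m/4$, $n_e=m/2^l$, and $\beta=\log m$. For random $\mathcal X$ we have $\Gamma<3/4<e^{-1/4}$.

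Let $N$ count the $l$-dimensional affine subspaces, or $l$-flats, inside a Bernoulli set of density $1/5$. An $l$-flat contains at most $2^{l(j+1)}$ $j$-flats, and $\mathbb F_2^d$ contains at least $2^{(d-j)(j+1)}$. Classifying pairs of $l$-flats by the dimension of their intersection gives

$$
\frac{\operatorname{Var}N}{(\mathbb EN)^2}\le\sum_{j=0}^l2^{(j+1)(3l-d)}\,5^{2^j}\longrightarrow0,
$$

because $l=o(d)$ and $2^j/(j+1)\le2^l/(l+1)=o(d)$.

The Bernoulli set can be coupled to lie inside $\mathcal X$ with probability tending to one. Hence $\mathcal X$ contains an $l$-flat $\mathcal V$ with probability tending to one. The vector $A1_{\mathcal V}$ has exactly $n_e$ nonzero entries. Choosing $\mathcal E$ to be its support gives $D_{\mathcal S}$ a nonzero null vector.

## V. Conclusions

The guarantees of [1], with the necessary corrections, follow from one elementary moment bound for random principal submatrices. Neither decoupling nor a matrix concentration inequality is required, and the recovery thresholds are preserved. It would be interesting to adapt the argument to support distributions with strong dependencies.

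## Appendix A. Bounds on the Singular Values of $D_{\mathcal S}$

For a Hermitian $n\times n$ matrix $M$, an integer $k\ge1$, and $0<\rho\le1$, put

$$
K_1=\max_{|\mathcal T|\le k}\|M_{\mathcal T}\|,\qquad
K_2=\max_{|\mathcal T|\le k}\|M_{\mathcal T,\mathcal T}\|,\qquad
K=\rho\|M\|+2\sqrt\rho\,K_1+K_2.
$$

**Lemma 3.** *Let $\mathcal J$ contain each of $1,\dots,n$ independently with probability $\rho\in(0,1)$. Then*

$$
\mathbb E\|M_{\mathcal J,\mathcal J}\|^{2k}\le\rho n\,K^{2k}.
$$

*Proof.* Let $\eta_j=\mathbb 1[j\in\mathcal J]$ and $R=\operatorname{diag}(\eta_1,\dots,\eta_n)$. The functions

$$
\chi_{\mathcal T}=\prod_{j\in\mathcal T}\frac{\eta_j-\rho}{\sqrt{\rho(1-\rho)}},\qquad \mathcal T\subseteq\{1,\dots,n\},
$$

form an orthonormal basis for the functions of $\eta$. For a $\mathbb C^n$-valued function $u$ of $\eta$, write $\hat u(\mathcal T)=\mathbb E[\chi_{\mathcal T}u]$ and $\|u\|_{L^2}^2=\mathbb E\|u\|^2$. Parseval's identity reads

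$$
\mathbb E[v^Hu]=\sum_{\mathcal T}\hat v(\mathcal T)^H\hat u(\mathcal T).
$$

Split $\hat u(\mathcal T)=u'_{\mathcal T}+u''_{\mathcal T}$, where $u'_{\mathcal T}$ keeps the entries indexed outside $\mathcal T$ and $u''_{\mathcal T}$ keeps those indexed inside $\mathcal T$. We claim that if $Ru=u$, then

$$
\sum_{\mathcal T}\|u'_{\mathcal T}\|^2=\rho\,\|u\|_{L^2}^2. \tag{6}
$$

Indeed, the $j$th entry of $u$ has the form $u_j=\eta_jg_j$, with $g_j$ independent of $\eta_j$. Averaging $u_j$ over $\eta_j$ gives $\rho g_j$, and it retains exactly the Fourier terms with $j\notin\mathcal T$. Therefore

$$
\sum_{\mathcal T\not\ni j}|\hat u_j(\mathcal T)|^2=\rho^2\,\mathbb E|g_j|^2=\rho\,\mathbb E|u_j|^2.
$$

Summing over $j$ proves (6).

Now suppose that $Ru=u$ and that the entries of $u$ are polynomials in $\eta$ of degree at most $k$. Then $\hat u(\mathcal T)=0$ for $|\mathcal T|>k$. The vector $v=RMu$ also satisfies $Rv=v$, and

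$$
\begin{aligned}
\|v\|_{L^2}^2&=\mathbb E[v^HMu]=\sum_{|\mathcal T|\le k}(v'_{\mathcal T}+v''_{\mathcal T})^HM(u'_{\mathcal T}+u''_{\mathcal T})\\
&\le\sum_{|\mathcal T|\le k}\Big(\|M\|\,\|v'_{\mathcal T}\|\|u'_{\mathcal T}\|
+K_1\|v'_{\mathcal T}\|\|u''_{\mathcal T}\|
+K_1\|v''_{\mathcal T}\|\|u'_{\mathcal T}\|
+K_2\|v''_{\mathcal T}\|\|u''_{\mathcal T}\|\Big)\\
&\le K\,\|v\|_{L^2}\|u\|_{L^2}.
\end{aligned}
$$

The second line uses $M=M^H$ and the fact that $u''_{\mathcal T}$ and $v''_{\mathcal T}$ are supported on $\mathcal T$. The third uses Cauchy–Schwarz, with (6) for the singly primed factors and Parseval's identity for the doubly primed ones. Thus

$$
\|RMu\|_{L^2}\le K\|u\|_{L^2}. \tag{7}
$$

Start with a column of $R$, which has degree one and squared $L^2$ norm $\rho$. Each multiplication by $RM$ raises the degree by at most one, so (7) can be applied $k$ times. It follows that every column of $(RM)^kR=(RMR)^k$ has squared $L^2$ norm at most $\rho K^{2k}$. Since $RMR$ is Hermitian, $\|RMR\|^{2k}$ is at most the sum of the squared norms of these $n$ columns. Taking expectations proves the lemma. ∎

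Next we pass to sets of fixed size.

**Lemma 4.** *Let $\mathcal X$ be a uniform subset of $\{1,\dots,n\}$ of size $r\ge1$, and take $\rho=r/n$. Then*

$$
\mathbb P\{\|M_{\mathcal X,\mathcal X}\|>\tfrac54K\}\le4r^2(4/5)^{2k}.
$$

*Proof.* We may assume $r<n$ and $K>0$, since otherwise the event is empty. Take $\mathcal J$ as in Lemma 3. The ratio

$$
\frac{\mathbb P\{|\mathcal J|=j+1\}}{\mathbb P\{|\mathcal J|=j\}}=\frac{n-j}{n-r}\cdot\frac r{j+1}
$$

is at least one for $j<r$ and at most one for $j\ge r$. So $r$ is a most likely value of $|\mathcal J|$. Markov's inequality gives $\mathbb P\{|\mathcal J|<2r\}\ge1/2$, and hence $\mathbb P\{|\mathcal J|=r\}\ge1/(4r)$.

Conditioned on $|\mathcal J|=r$, the set $\mathcal J$ is distributed as $\mathcal X$. Lemma 3 therefore yields $\mathbb E\|M_{\mathcal X,\mathcal X}\|^{2k}\le4r^2K^{2k}$, and Markov's inequality completes the proof. ∎

**Lemma 5.** *Let $\mathcal X$ be random and $\beta\ge\max\{1/18,\log n_x\}$. Let $C$ be a fixed matrix with $n_a$ columns, each of norm at most $c$. Each of the inequalities*

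$$
\|A_{\mathcal X}^HA_{\mathcal X}-I\|\le\tfrac54\alpha_a,\qquad
\|C_{\mathcal X}\|\le\tfrac54\big(\sqrt{\rho_a}\,\|C\|+3c\sqrt{2\beta}\big)
$$

*fails with probability at most $e^{-\beta}/3$.*

*Proof.* Write $r=n_x$ and $G=A^HA-I$. The entries of $G$ have modulus at most $\mu_a$. Its eigenvalues lie in $[-1,\|A\|^2-1]$, and $\|A\|\ge1$, so $\|G\|\le\mathbb 1[\mu_a\ne0]\|A\|^2$.

If $r\le18\beta$, both inequalities always hold, because the Frobenius norm gives

$$
\|G_{\mathcal X,\mathcal X}\|\le\mu_ar\le\mu_a\sqrt{18\beta r},\qquad
\|C_{\mathcal X}\|\le c\sqrt r\le3c\sqrt{2\beta}.
$$

Suppose that $r>18\beta$. Then $r\ge2$, so $r>18\log2>12$ and $\beta\ge\log13$. Choose $k=\lceil10\beta\rceil\le11\beta<r$. Since $(5/4)^{20}>e^4$, the failure probability in Lemma 4 is at most

$$
4e^{2\beta}e^{-4\beta}\le\tfrac4{13}e^{-\beta}<\tfrac13e^{-\beta}.
$$

For $M=G$, the Frobenius norm gives $K_1\le\mu_a\sqrt{kn_a}$ and $K_2\le\mu_ak\le\mu_a\sqrt{kr}$. Hence

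$$
K\le\rho_a\|G\|+3\mu_a\sqrt{11\beta r}\le\alpha_a.
$$

For $M=C^HC$, we have $K_1\le\|C\|c\sqrt k$ and $K_2\le c^2k$. Hence

$$
K\le\big(\sqrt{\rho_a}\,\|C\|+c\sqrt k\big)^2.
$$

As $\|M_{\mathcal X,\mathcal X}\|=\|C_{\mathcal X}\|^2$ and $k\le18\beta$, the second claim follows on taking square roots. ∎

We can now prove the conditioning theorem [1, Thm. 9].

**Theorem 6.** *Let $\beta$ be as in Section III. In each of the three support models, condition (2) with $\delta>0$ implies*

$$
\mathbb P\{\|D_{\mathcal S}^HD_{\mathcal S}-I\|\ge\delta\}\le e^{-\beta}.
$$

*Proof.* Separating the diagonal and off-diagonal blocks gives

$$
\|D_{\mathcal S}^HD_{\mathcal S}-I\|\le\|A_{\mathcal X}^HA_{\mathcal X}-I\|+\|B_{\mathcal E}^HB_{\mathcal E}-I\|+\|B_{\mathcal E}^HA_{\mathcal X}\|.
$$

For a random support, Lemma 5 bounds the corresponding diagonal term by $\frac54\alpha_a$ or $\frac54\alpha_b$. For an arbitrary support, the maximum absolute row sum bounds it by $(n_x-1)\mu_a$ or $(n_e-1)\mu_b$.

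If $\mathcal X$ is random, condition on $\mathcal E$ and apply Lemma 5 to $C=B_{\mathcal E}^HA$. Here we may take $c=\mu_m\sqrt{n_e}$, and $\|C\|\le\|A^HB\|$. This bounds the last term by $\frac54\gamma_a$. If $\mathcal E$ is random, the symmetric argument gives $\frac54\gamma_b$. If both are random, use whichever bound is smaller.

We have applied Lemma 5 at most three times. Outside an event of probability at most $e^{-\beta}$, the sum is therefore at most $\frac54\Gamma\le\frac54e^{-1/4}\delta<\delta$. ∎

In the remaining appendices, call the supports *good* if $\|D_{\mathcal S}^HD_{\mathcal S}-I\|<\delta$. They are good with probability at least $1-e^{-\beta}$.

## Appendix B. Both Supports Known

*Proof of Theorem 1.* For good supports and $\delta=1$, the matrix $D_{\mathcal S}$ is injective. Hence $D_{\mathcal S}^\dagger\mathbf z=\mathbf s_{\mathcal S}$. ∎

## Appendix C. $\ell_0$ Recovery with Limited Support Knowledge

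Fix good supports. Let $\mathcal U$ be the set of indices outside $\mathcal S$ that (3) is allowed to use. For $j\in\mathcal U$, put $\xi_j=\xi_a$ if $d_j$ is a column of $A$, and $\xi_j=\xi_b$ otherwise. Goodness and the definitions of the coherence parameters give

$$
\|(D_{\mathcal S}^HD_{\mathcal S})^{-1}\|\le\frac1{1-\delta},\qquad \|D_{\mathcal S}^Hd_j\|\le\xi_j. \tag{8}
$$

*Proof of the first part of Theorem 2.* Let $j\in\mathcal U$. By (8) and (4), the projection of the unit vector $d_j$ onto the range of $D_{\mathcal S}$ has squared norm at most $\xi_j^2/(1-\delta)<1$. So $d_j$ is not in this range.

Let $\hat{\mathbf s}$ be feasible, with objective value at most that of $\mathbf s$. In either variant of (3), its support $\mathcal S'\subseteq\mathcal S\cup\mathcal U$ satisfies $|\mathcal S'|\le|\mathcal S|$. If $\mathcal S'\subseteq\mathcal S$, then $\hat{\mathbf s}=\mathbf s$ by injectivity.

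Otherwise, the range of $D_{\mathcal S'}$ has dimension at most $|\mathcal S|$ and contains a vector outside the range of $D_{\mathcal S}$. The two ranges then meet in a proper subspace of the latter, and $\mathbf z$ lies in this subspace. There are finitely many choices of $\mathcal S'$, and under Model 1 each such event has probability zero. Thus recovery holds almost surely for good supports. ∎

## Appendix D. $\ell_1$ Recovery with Limited Support Knowledge

*Proof of the second part of Theorem 2.* We may assume $\beta>\log3$, since the claim is otherwise trivial. Fix good supports. For $j\in\mathcal U$, put $w_j=D_{\mathcal S}^\dagger d_j$. By (8),

$$
\|w_j\|\le\xi_j/(1-\delta). \tag{9}
$$

Define $\sigma\in\mathbb C^{\mathcal S}$ by $\sigma_i=s_i/|s_i|$ on the penalized entries and $\sigma_i=0$ on the others.

*1) A sufficient condition.* Let $\mathbf s+h$ be feasible. Then $Dh=0$ and $h$ is supported on $\mathcal S\cup\mathcal U$, so $h_{\mathcal S}=-\sum_{j\in\mathcal U}h_jw_j$. On the penalized entries of $\mathcal S$ we have $|s_i+h_i|\ge|s_i|+\operatorname{Re}(\bar\sigma_ih_i)$. The objective therefore increases by at least

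$$
\operatorname{Re}(\sigma^Hh_{\mathcal S})+\sum_{j\in\mathcal U}|h_j|\ \ge\ \sum_{j\in\mathcal U}|h_j|\big(1-|\sigma^Hw_j|\big).
$$

Moreover, $h_{\mathcal U}=0$ forces $h=0$. So recovery holds whenever $|\sigma^Hw_j|<1$ for all $j\in\mathcal U$.

*2) Random phases.* Let $Z=\sum_i\varepsilon_ic_i$, where the $\varepsilon_i$ are independent and uniform on the unit circle and $\|c\|\le1$. Distinct monomials in the $\varepsilon_i$ are orthonormal. Expanding $Z^q$ over multi-indices $\nu$ gives

$$
\mathbb E|Z|^{2q}=\sum_{|\nu|=q}\Big(\frac{q!}{\nu!}\Big)^2|c^\nu|^2\le q!\sum_{|\nu|=q}\frac{q!}{\nu!}|c^\nu|^2\le q!.
$$

Consequently $\mathbb E\exp(\frac34|Z|^2)\le\sum_{q\ge0}(3/4)^q=4$, and $\mathbb P\{|Z|\ge t\}\le4e^{-3t^2/4}$ for $t\ge0$.

*3) Union bound.* If $j\in\mathcal U$ indexes a column of $A$, then (5) and (9) give $\|w_j\|^2\le1/(2\log n_a+2\beta)$. By Model 2 and step 2,

$$
\mathbb P\{|\sigma^Hw_j|\ge1\}\le4n_a^{-3/2}e^{-3\beta/2}.
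$$

There are at most $n_a-1$ such indices. The function $(n-1)n^{-3/2}$ attains its maximum $2/(3\sqrt3)$ at $n=3$, and $e^{-\beta/2}<1/\sqrt3$. These indices therefore contribute at most $\frac89e^{-\beta}$ to the failure probability. The same bound holds for the columns of $B$.

Adding the probability that the supports are not good, the total failure probability is at most $(1+\frac89+\frac89)e^{-\beta}<3e^{-\beta}$. ∎
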